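\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark.} }

\begin{document}

\begin{center}
\textbf{\huge Polynomial integrability by elementary means}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[1cm]
{\large\textbf{Abstract}}
\end{center}
A lattice model is polynomially integrable if its transfer operators are all polynomials in one element that is
independent of the spectral parameter. Poncini and Rasmussen characterised this property in semisimple algebras by a
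block Toeplitz condition, and established it for the Temperley--Lieb loop model with loop fugacity
$\beta>2\cos\frac{\pi}{n}$. We give short proofs of both results. The characterisation is obtained from a cyclic vector,
and we supply a step missing from the original argument. In the loop model, a product of two transfer operators is shown
to be invariant under reflection, so the two commute. Interpolation then expresses every $T_n(u,\beta)$ as a polynomial
in a single $T_n(s,\beta)$. For transcendental $s$, this holds for every $n$ and all but finitely many $\beta\in\Cbb$.
Their further statement, that the usual hamiltonian is a generator for $n\leq17$, rests on a machine computation which we
do not replace.

\tableofcontents

\section{Introduction}

Commuting transfer matrices for open chains go back to Sklyanin \cite{Sklyanin}. His argument was put in diagrammatic
form in \cite{BPO} and applied to the Temperley--Lieb loop model in \cite{PRZ}. Working with planar algebras, Poncini and
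Rasmussen \cite{PR} asked when such a family $T(u)$ lies in $\Cbb[b]$ for a single $u$-independent element $b$, and they
call a model with this property \emph{polynomially integrable}. Further examples are given in \cite{PR2}.

No statement in \cite{PR} is labelled as the main theorem. We take it to be the characterisation of polynomial
integrability in semisimple algebras \cite[Proposition 3.6]{PR}, together with its principal application: the
Temperley--Lieb transfer operators commute for all $\beta\in\Cbb$, and the model is polynomially integrable for
$\beta>2\cos\frac{\pi}{n}$ \cite[Propositions 4.9 and 4.10]{PR}. These statements are proved here in full, without using
any result of \cite{PR}.

For the characterisation, we use the classical fact that an operator with a cyclic vector generates its centraliser
\cite{HJ}. The same fact underlies \cite{PR}, where it is applied through three intermediate results. We apply it once.
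The one delicate point, which is passed over in \cite{PR}, is that $b$ has to belong to the given algebra. We arrange this
with a standard device from perturbation theory \cite{Kato}.

For the loop model, commutativity is derived in \cite{PR} from three inversion identities, three Yang--Baxter equations
and two boundary equations. The shortest earlier proof known to us, and the closest to ours, is the Hecke-algebraic one of
Isaev and Ogievetsky \cite[Propositions 3--5]{IO}. It combines the reflection equation with cross-unitarity, the inverse of
an $R$-operator and a cyclicity property of the double trace. We keep only the reflection equation, close it in two ways,
and eliminate one unknown. Polynomial integrability then follows by Lagrange interpolation. This bypasses the
characterisation, identifies the generator as a value of the transfer operator, and extends the result to all but finitely
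many complex $\beta$, for every $n$.

One headline claim of \cite{PR} is \emph{not} proved independently here. It says that, for $n\leq17$ and all but finitely
many $\beta$, the generator may be taken to be $h=-(e_1+\cdots+e_{n-1})$, with a similar statement for a second hamiltonian
and small $n$. Its proof depends on a computer check that certain matrices have no repeated eigenvalues. We shorten the
deduction from that check, but we have neither removed nor repeated the check. What we obtain unconditionally, for
every $n$, is a generator arbitrarily close to $h$.

Section \ref{Sec:End} contains the characterisation (Proposition \ref{prop:char}). In Section \ref{Sec:TL}, we prove
commutativity (Proposition \ref{prop:comm}) and polynomial integrability (Proposition \ref{prop:poly}) for the loop model,
and then turn to its hamiltonians. Section \ref{Sec:Disc} describes what is left open. Appendix \ref{Sec:8} treats the
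eight-vertex example of \cite{PR} in a few lines. Algebras are unital and, unless stated otherwise, over $\Cbb$.

\section{Endomorphism algebras}\label{Sec:End}

In this section, we determine when a subset of a semisimple algebra lies in a singly generated subalgebra.

\subsection{Block Toeplitz matrices and cyclic vectors}

Following \cite{PR}, a matrix is called \emph{BT} if it is block-diagonal and each block is an upper-triangular Toeplitz
matrix. The list of block sizes is its \emph{block-partitioning}. Note that the upper-triangular Toeplitz matrices of a
given size are exactly the polynomials in any one Jordan block of that size.

Let $L$ be a vector space of dimension $N$. A vector $v\in L$ is \emph{cyclic} for $y\in\End(L)$ if
$v,yv,\ldots,y^{N-1}v$ is a basis. A direct sum of Jordan blocks with pairwise distinct eigenvalues has a cyclic vector,
namely the sum of the last basis vectors of the blocks.

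\begin{lem}\label{lem:cyc}
If $y$ has a cyclic vector and $U$ commutes with $y$, then $U\in\Cbb[y]$.
\end{lem}
\begin{proof}
With $v$ cyclic, write $Uv=P(y)v$ for a polynomial $P$. Then $Uy^kv=P(y)y^kv$ for all $k$, so $U=P(y)$.
\end{proof}

\subsection{Semisimple algebras}

Let $\Ac$ be a finite-dimensional semisimple algebra with irreducible modules $L_1,\ldots,L_r$. Put
$L:=L_1\oplus\cdots\oplus L_r$ and $N:=\dim L$, and let $p_j$ be the projection onto $L_j$. By Wedderburn's theorem, the
action on $L$ identifies $\Ac$ with $\bigoplus_j\End(L_j)$, that is, with the operators on $L$ commuting with every $p_j$.

\begin{prop}\label{prop:char}
For a subset $\Uc\subseteq\Ac$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Uc\subseteq\Cbb[b]$ for some $b\in\Ac$;
\item[\rm(b)] in some basis for $L$, the elements of $\Uc$ are BT with a common block-partitioning;
\item[\rm(c)] some $\psi\in\End(L)$ with a cyclic vector commutes with every element of $\Uc$.
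\end{enumerate}
\end{prop}
\begin{proof}
For (a)$\,\Rightarrow\,$(b), take a Jordan basis for $b$. For (b)$\,\Rightarrow\,$(c), let $\psi$ consist of Jordan blocks
of the given sizes, with pairwise distinct eigenvalues.

Assume (c), let $v$ be cyclic for $\psi$, and set $y:=\sum_j j\,p_j+\epsilon\psi$. As a polynomial in $\epsilon$, the
determinant of $(v,yv,\ldots,y^{N-1}v)$ has leading coefficient $\det(v,\psi v,\ldots,\psi^{N-1}v)\neq0$. Hence $v$ is cyclic
for $y$ for all small $\epsilon\neq0$. The spectral projections
\begin{equation}
 q_j:=\frac{1}{2\pi\mathrm{i}}\oint_{|\zeta-j|=1/2}(\zeta-y)^{-1}\,d\zeta
\end{equation}
are mutually orthogonal idempotents commuting with $y$, and $q_j\to p_j$ as $\epsilon\to0$. So, for small $\epsilon\neq0$,
the operator $g:=\sum_jp_jq_j$ is invertible, and $gq_j=p_jq_j=p_jg$. It follows that $b:=gyg^{-1}$ commutes with every
$p_j=gq_jg^{-1}$, which means that $b\in\Ac$. Finally, $b$ has the cyclic vector $gv$, and it commutes with $\Uc$ because
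$\psi$ and the $p_j$ do. Lemma \ref{lem:cyc} gives (a).
\end{proof}

To recover the formulation in \cite[Proposition 3.6]{PR}, write a parameterised element as $U(x)=\sum_kf_k(x)U_k$, with
$U_k\in\Ac$ and the $f_k\in\Cbb(x)$ linearly independent over $\Cbb$, and take $\Uc=\{U_k\}$. Comparing coefficients of the
$f_k$ shows that (a) says $U(x)\in\Cbb(x)[b]$, while (b) says that $U(x)$ is BT in an $x$-independent basis for $L$.
A commuting family of diagonalisable elements satisfies (b) with blocks of size one.

\Remark
The proof in \cite{PR} takes $b$ to be $\psi$ itself. This is legitimate if $r=1$, or if the basis in (b) and its blocks
respect the decomposition of $L$, and the perturbation step is then unnecessary. In general, $\psi$ need not lie in $\Ac$.
For example, if $\Ac=\Cbb\oplus\Cbb$ and $\Uc=\{\one\}$, then $\psi$ may be a Jordan block of size two.

\section{Temperley--Lieb algebras}\label{Sec:TL}

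We first collect the standard facts that are needed. The proofs in Sections \ref{Sec:YB} and \ref{Sec:Pol} do not depend on
Section \ref{Sec:End}.

\subsection{Definition and standard modules}\label{Sec:Def}

The algebra $\TL_n(\beta)$ has a basis of planar connectivity diagrams, with structure constants in $\Zbb[\beta]$. It is
generated by $e_1,\ldots,e_{n-1}$, which satisfy
\begin{equation}
 e_i^2=\beta e_i,\qquad e_ie_je_i=e_i\quad(|i-j|=1),\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
Adding a strand on the right embeds $\TL_n$ in $\TL_{n+1}$. Reflection about the horizontal is a linear anti-automorphism
$\dagger$ fixing each $e_i$, and we call $a$ \emph{symmetric} if $a^\dagger=a$. Closing the rightmost strand defines the
partial trace $\tau_{k+1}\colon\TL_{k+1}\to\TL_k$. It commutes with $\dagger$, and for $a,a'\in\TL_k$ and $A\in\TL_{k+1}$,
the diagrams show that
\begin{equation}\label{tau}
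 \tau_{k+1}(aAa')=a\,\tau_{k+1}(A)\,a',\quad \tau_{k+1}(\one)=\beta\one,\quad \tau_{k+1}(e_k)=\one,\quad
 e_{k+1}Ae_{k+1}=\tau_{k+1}(A)\,e_{k+1}.
\end{equation}

Let $V_{n,d}$ be the standard module spanned by the link states with $d$ defects, where $0\leq d\leq n$ and $n-d$ is even.
Let $\rho_n$ be the representation on $V_n:=\bigoplus_dV_{n,d}$. We use the following facts from \cite{GL,Westbury,RSA}. In
the link basis, each $\rho_n(e_i)$ has entries in $\Zbb[\beta]$. Each $V_{n,d}$ carries a symmetric bilinear form with
$\langle v,aw\rangle=\langle a^\dagger v,w\rangle$. Its Gram matrix $G_{n,d}$ has $\beta^{(n-d)/2}$ on the diagonal and
zeros or lower powers of $\beta$ elsewhere, and
\begin{equation}\label{gram}
 \det G_{n,d}=\prod_{j=1}^{(n-d)/2}\left(\frac{U_{d+j}(\beta/2)}{U_{j-1}(\beta/2)}\right)^{\dim V_{n,d+2j}},
\end{equation}
where the $U_k$ are the Chebyshev polynomials of the second kind. If none of these determinants vanishes, then $\rho_n$ is
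faithful.

Only indices $k\leq n-1$ occur in (\ref{gram}), so the determinants are nonzero for $\beta>2\cos\frac{\pi}{n}$. The Gram
matrices are positive definite for large $\beta$, and hence, by continuity, on this whole interval.

\subsection{Transfer operators}

With $R_i(u):=\one+ue_i$, define
\begin{equation}
 J_1(u):=\one,\qquad J_{k+1}(u):=R_k(u)J_k(u)R_k(u),\qquad T_n(u):=\tau_{n+1}\big(J_{n+1}(u)\big).
\end{equation}
This is the transfer operator of \cite{PR}, also written $T_n(u,\beta)$. Its coefficients in the diagram basis lie in
$\Zbb[u,\beta]$. Both $J_k(u)$ and $T_n(u)$ are symmetric, and $J_k(u)\in\TL_k$ commutes with $e_{k+1}$.

For $|i-j|=1$, multiplying out gives the Yang--Baxter equation in the form
\begin{equation}\label{YBE}
 R_i(p)R_j(r)R_i(q)-R_j(q)R_i(r)R_j(p)=(p+q+\beta pq+pqr-r)(e_i-e_j).
\end{equation}

\subsection{Yang--Baxter integrability}\label{Sec:YB}

In this subsection, we work over the field $\Qbb(u,v,\beta)$ of rational functions and set
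\begin{equation}
 x:=\frac{u-v}{1+\beta v+uv},\qquad y:=\frac{u+v+\beta uv}{1-uv}.
\end{equation}
These are chosen so that (\ref{YBE}) vanishes for $(p,r,q)=(u,y,v)$ and for $(p,r,q)=(x,u,v)$. The next lemma is the
familiar reflection equation \cite{Sklyanin,IO}.

\begin{lem}\label{lem:refl}
For every $k\geq1$, the element $X_k:=R_k(x)J_k(u)R_k(y)J_k(v)$ is symmetric.
\end{lem}
\begin{proof}
The element $X_1$ is a combination of $\one$ and $e_1$. Applying the two instances of (\ref{YBE}) to the bracketed factors,
and moving $R_{k+1}$ past $J_k$, we get
\begin{align}
 X_{k+1}&=R_{k+1}(x)R_k(u)J_k(u)\,\big[R_k(u)R_{k+1}(y)R_k(v)\big]\,J_k(v)R_k(v)\nonumber\\
 &=\big[R_{k+1}(x)R_k(u)R_{k+1}(v)\big]\,J_k(u)R_k(y)J_k(v)\,R_{k+1}(u)R_k(v)\nonumber\\
 &=R_k(v)R_{k+1}(u)\,X_k\,R_{k+1}(u)R_k(v).
\end{align}
The last expression is symmetric if $X_k$ is.
\end{proof}

\begin{prop}\label{prop:comm}
For all $n\geq1$ and $u,v,\beta\in\Cbb$, we have $[T_n(u,\beta),T_n(v,\beta)]=0$.
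\end{prop}
\begin{proof}
The commutator has coefficients in $\Zbb[u,v,\beta]$, so it suffices to work over $\Qbb(u,v,\beta)$. Write
\begin{equation}
 e:=e_{n+1},\quad A:=J_{n+1}(u),\quad B:=J_{n+1}(v),\quad C:=\tau_{n+1}(AB),\quad P:=T_n(u)T_n(v).
\end{equation}
By Lemma \ref{lem:refl}, $X:=(\one+xe)A(\one+ye)B$ is symmetric, and so are its two closures
\begin{align}
 \tau_{n+2}(eXe)&=(1+\beta x)(C+yP),\\
 \tau_{n+1}\tau_{n+2}(X)&=(\beta+x+y)\,C+xy\,P.
\end{align}
These are evaluated with (\ref{tau}), using $eABe=Ce$, $eAe=T_n(u)e$ and $eBe=T_n(v)e$. Since $1+\beta x\neq0$, we can
eliminate $C$, and we find that $y(\beta+y)P$ is symmetric. As $y(\beta+y)\neq0$, it follows that
$P=P^\dagger=T_n(v)T_n(u)$.
\end{proof}

\subsection{Polynomial integrability}\label{Sec:Pol}

Part (i) below contains \cite[Proposition 4.10]{PR}, where $u$ is real and the generator is not specified.

\begin{prop}\label{prop:poly}
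Let $n\geq1$. The property
\begin{equation}\label{poly}
 T_n(u,\beta)\in\Cbb\big[T_n(s,\beta)\big]\qquad\text{for all }u\in\Cbb
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] for any given $\beta>2\cos\frac{\pi}{n}$ and all but finitely many $s\in\Cbb$;
\item[\rm(ii)] for any given transcendental $s\in\Cbb$ and all but finitely many $\beta\in\Cbb$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $T_n(u,\beta)=\sum_ka_k(\beta)u^k$. The $a_k(\beta)$ are symmetric, and they commute by Proposition \ref{prop:comm}.

(i) By Section \ref{Sec:Def}, the $\rho_n(a_k)$ are self-adjoint for an inner product on the real span of the link states.
They therefore have a common eigenbasis, in which $\rho_n(T_n(u))$ is diagonal with polynomial entries $\Lambda_j(u)$. Let
$s$ avoid the roots of all nonzero differences $\Lambda_i-\Lambda_j$. Then $\Lambda_i(s)=\Lambda_j(s)$ forces
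$\Lambda_i=\Lambda_j$. For each $u$, Lagrange interpolation thus provides a polynomial $P_u$ with
$P_u(\Lambda_j(s))=\Lambda_j(u)$ for all $j$. Since $\rho_n$ is faithful, $T_n(u)=P_u(T_n(s))$.

(ii) By (i), we can choose algebraically independent $\beta_0>2$ and $s_0$ for which (\ref{poly}) holds. Each $a_k(\beta_0)$
is then a linear combination of powers of $T_n(s_0,\beta_0)$. In the diagram basis, this is a solvable linear system over
$\Qbb(\beta_0,s_0)$, so it has a solution in that field. Clearing denominators, we obtain $f,g_{kj}\in\Zbb[\beta,s]$, with
$f\neq0$, such that
\begin{equation}
 f(\beta,s)\,a_k(\beta)=\sum_jg_{kj}(\beta,s)\,T_n(s,\beta)^j\qquad\text{for all }k.
\end{equation}
This holds at $(\beta_0,s_0)$, and hence identically by algebraic independence. So (\ref{poly}) holds wherever
$f(\beta,s)\neq0$. For transcendental $s$, this excludes only finitely many $\beta$.
\end{proof}

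\Remark
If $s$ and $u$ are real in (i), then $P_u$ has real coefficients. In (ii), one may take $s=\pi$ for every $n$.

\subsection{Hamiltonian limits}

Let $h:=-(e_1+\cdots+e_{n-1})$. Since $J_{n+1}(s)=\one+2s(e_1+\cdots+e_n)+\Oc(s^2)$, we have, for $\beta\neq0$,
\begin{equation}
 h_s:=\frac{(\beta+2s)\one-T_n(s,\beta)}{2\beta s}=h+\Oc(s).
\end{equation}
For $s\neq0$, the elements $h_s$ and $T_n(s,\beta)$ generate the same algebra. Proposition \ref{prop:poly} therefore
supplies generators arbitrarily close to $h$. It does not cover the limit $s=0$, for which we have only the following
conditional statement.

\begin{prop}\label{prop:cond}
Let $H\in\TL_n(\beta)$ have coefficients in $\Cbb(\beta)$ and commute with $T_n(u,\beta)$ for all $u$. Suppose that, at some
$\beta_0\in\Cbb$, $H$ is defined and $\rho_n(H)$ has no repeated eigenvalue. Then, for all but finitely many $\beta\in\Cbb$,
we have $T_n(u,\beta)\in\Cbb[H]$ for all $u$.
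\end{prop}
\begin{proof}
The discriminant of the characteristic polynomial of $\rho_n(H)$ is rational in $\beta$ and nonzero at $\beta_0$. Exclude its
zeros, the poles of $H$, and the zeros of the determinants (\ref{gram}). For every other $\beta$, the operator $\rho_n(H)$
has a cyclic vector and $\rho_n$ is faithful, so Lemma \ref{lem:cyc} applies.
\end{proof}

By Proposition \ref{prop:comm}, the commutation hypothesis holds for $h$. It also holds for the second hamiltonian of
\cite{PR}, which is a combination of $\one$ and $\partial_uT_n(u,\beta)|_{u=-2/\beta}$. The eigenvalue hypothesis is the
computer check reported in \cite[Section 4.7]{PR}: for $h$ at $\beta_0=-2$ with $n\leq17$, and for the second hamiltonian at
$\beta_0=\pi+\pi^{-1}$ with $n\leq6$. Granting that check, Proposition \ref{prop:cond} gives the corresponding statements in
\cite[Section 4.8]{PR}.

\section{Discussion}\label{Sec:Disc}

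Polynomial integrability of the loop model has been reduced to the identity (\ref{YBE}), the positivity of the standard
bilinear forms, and interpolation. Whether $h$ itself is a generator for every $n$ and generic $\beta$ is a finer question.
By Proposition \ref{prop:cond}, a positive answer would follow from the conjectured simplicity of the spectrum of
$\rho_n(h)$ \cite[Conjecture 4.15]{PR}. That spectrum is known to be real for all real $\beta$ \cite{MDRRSA}, but we know of
no proof that it is generically simple.

\appendix

\section{Eight-vertex model}\label{Sec:8}

The model in \cite[Appendix C]{PR} is defined on $(\Cbb^2)^{\otimes n}$ by
\begin{align}
 R(u)&=\tfrac12\big[(1+u)(\one\otimes\one+\sigma^x\otimes\sigma^x)
   +(1-u)(\sigma^y\otimes\sigma^y+\sigma^z\otimes\sigma^z)\big],\\
 \check T_n(u)&=\mathrm{Tr}_{n+1}\big(R_{n,n+1}(u)\cdots R_{1,n+1}(u)\,R_{1,n+1}(u)\cdots R_{n,n+1}(u)\big).
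\end{align}
We write $\sigma_i$ for $\sigma^x$ acting on the $i$th tensor factor.

\begin{prop}
The transfer matrix $\check T_n(u)$ is a polynomial in $h_n:=\sum_{i=1}^{n-1}\sigma_i\sigma_{i+1}$.
\end{prop}
\begin{proof}
The operator $R(u)$ is the product of two commuting factors: $\one+u\,\sigma^x\otimes\sigma^x$ and the swap of the two tensor
factors. Conjugation by the swap of factors $k+1$ and $n+1$ turns $\sigma_{n+1}$ into $\sigma_{k+1}$. By induction on $k$,
\begin{equation}
 R_{k,n+1}\cdots R_{1,n+1}\,R_{1,n+1}\cdots R_{k,n+1}
 =(\one+u\sigma_k\sigma_{n+1})^2\prod_{i=1}^{k-1}(\one+u\sigma_i\sigma_{i+1})^2.
\end{equation}
Hence $\check T_n(u)=2(1+u^2)\prod_{i=1}^{n-1}(\one+u\sigma_i\sigma_{i+1})^2$. The $\sigma_i\sigma_{i+1}$ are commuting
involutions. On a common eigenvector where exactly $m$ of them act as $-1$, the eigenvalue of $h_n$ is $n-1-2m$, and that of
$\check T_n(u)$ is $2(1+u^2)(1-u)^{2m}(1+u)^{2(n-1-m)}$. The first determines the second, so interpolation applies.
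\end{proof}

\end{document}
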